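\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\cp}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\leak}{leak}
\DeclareMathOperator{\thin}{thin}

\title{Chromatic number and degeneracy in the\\ semi-random graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of the semi-random graph process, Builder receives a random vertex of $[n]$ and joins it to a vertex of his choice. It is known that he needs about $n^{(d-2)/(d-1)}$ rounds to build $K_d$. We prove that until then his whole graph is $(d-1)$-colorable, and even $(d-1)$-choosable, whatever he does. We also determine asymptotically the largest chromatic number he can reach in $t$ rounds when $n^{1-o(1)}\le t=o(n\log n)$. This closes a gap of a factor $2$ left by Gamarnik, Kang and Pra\l at.

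Degeneracy behaves differently. The known exponent $(d-1)/d$ for building a fixed graph of degeneracy $d$ remains correct for graphs on $o(\log n)$ vertices, but for $d\ge5$ it fails for some graphs on $O(\log n)$ vertices. For every fixed $k\ge3$ we find the threshold for building a subgraph of minimum degree $k$ with no restriction on its order.
\end{abstract}

\section{Introduction}

In this paper we study how quickly the semi-random graph process can be made to produce a graph of large chromatic number or large degeneracy. The process was suggested by Michaeli and introduced by Ben-Eliezer, Hefetz, Kronenberg, Parczyk, Shikhelman and Stojakovi\'c~\cite{BHKPSS}. It begins with no edges on the vertex set $[n]$. In every round a player called \emph{Builder} is offered a uniformly random vertex, independently of the past, and at once joins it to a vertex that he selects. We write $G_t$ for his multigraph after $t$ rounds. Colorings, subgraphs and minimum degree always refer to the underlying simple graph.

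\paragraph*{Thresholds.}
Let $\cp$ be an increasing graph property. As in~\cite{BHKPSS}, the statement ``w.h.p.\ $\tau(\cp,n)\le t$'' means that under some strategy $G_t$ has $\cp$ with probability $1-o(1)$. The statement ``w.h.p.\ $\tau(\cp,n)\ge t$'' means that under every strategy this probability is $o(1)$. Throughout, $g=g(n)$ is an arbitrary function tending to infinity. We call $t^*$ a \emph{threshold} for $\cp$ if w.h.p.\ $t^*/g\le\tau(\cp,n)\le gt^*$ for every such $g$. The property of containing a copy of $H$ is denoted by $\cp_H$.

\paragraph*{Earlier work.}
Let $H$ be a fixed graph of degeneracy $d\ge2$. Theorem~1.10 of~\cite{BHKPSS} states that w.h.p.\ $\tau(\cp_H,n)\le gn^{(d-1)/d}$, and Theorem~1.11 there gives a matching lower bound for cliques. Thus $K_d$ has threshold $n^{(d-2)/(d-1)}$. The matching lower bound for every fixed $H$, conjectured in~\cite{BHKPSS}, was proved by Behague, Marbach, Pra\l at and Ruci\'nski~\cite{BMPR}. Spanning graphs are treated in~\cite{ACEKSS,BGHK}.

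Gamarnik, Kang and Pra\l at~\cite{GKP} studied growing cliques and the chromatic number. Suppose that $n^{1-o(1)}\le t=o(n\log n)$, and put
\begin{equation}\label{eq:ell}
\ell=\frac{\log n}{\log (n\log n/t)} .
\end{equation}
They proved that the largest clique Builder can build in $t$ rounds has order $(1+o(1))\ell$, and that the largest chromatic number he can reach lies between $(1-o(1))\ell$ and $(2+o(1))\ell$. The factor $2$ comes from greedy coloring: if no vertex is offered more than $r$ times, then $G_t$ is $2r$-degenerate.

\subsection{Coloring games}

The theorem of~\cite{BMPR} excludes any one fixed graph of chromatic number $d$ when $t=o(n^{(d-2)/(d-1)})$. It does not bound $\chi(G_t)$, since there are arbitrarily large $d$-critical graphs. Our main result excludes all of them at once. Recall that the choice number $\ch(G)\ge\chi(G)$ is the least $q$ such that $G$ can be properly colored from any assignment of lists of size $q$.

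\begin{theorem}\label{th:choice}
For all positive integers $n,t,q$ and every strategy of Builder,
\[
\Pr\big(\ch(G_t)>q\big)\le \frac{t^q}{n^{q-1}} .
\]
\end{theorem}

So the clique number in~\cite[Theorem~1.11]{BHKPSS} may be replaced by the choice number. Combining this with the strategy for $K_d$ gives the following.

\begin{corollary}\label{cor:choice}
For every fixed $d\ge3$, the properties $\chi\ge d$ and $\ch\ge d$ both have threshold $n^{(d-2)/(d-1)}$.
\end{corollary}

When $t$ is within a polylogarithmic factor of $n$, Theorem~\ref{th:choice} is no longer sharp. A randomized version of its proof covers this range too, and removes the factor $2$ from the bound of~\cite{GKP}.

\begin{theorem}\label{th:growing}
Let $n^{1-o(1)}\le t=o(n\log n)$ and let $\ell$ be as in~\eqref{eq:ell}. Under every strategy of Builder, w.h.p.\ $\chi(G_t)\le(1+o(1))\ell$.
\end{theorem}

This is tight, since Builder can build a clique of order $(1-o(1))\ell$. For example, the largest chromatic number he can reach in $\Theta(n)$ rounds is $(1+o(1))\log n/\log\log n$.

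\subsection{Degeneracy games}

One might expect Theorem~\ref{th:choice} to hold because $G_t$ is $(q-1)$-degenerate, that is, because the lower bound of~\cite{BMPR} is valid for graphs of any order. Its exponent does survive for a while.

\begin{theorem}\label{th:small}
Let $k\ge2$. For all $n,t,m$ and every strategy, the probability that $G_t$ has a subgraph with at most $m$ vertices and minimum degree at least $k$ is at most $k^{km}t^k/n^{k-1}$. Moreover, if $H=H_n$ has $o(\log n)$ vertices and fixed degeneracy $d\ge2$, then w.h.p.\ $\tau(\cp_H,n)=n^{(d-1)/d+o(1)}$.
\end{theorem}

The next theorem shows that, for every $d\ge5$, one cannot replace $o(\log n)$ by $O(\log n)$. (Deleting edges makes the degeneracy exactly $k$.)

\begin{theorem}\label{th:log}
For every fixed $k\ge3$ there are graphs $H=H_n$ with $O(\log n)$ vertices and minimum degree at least $k$ such that w.h.p.\ $\tau(\cp_H,n)\le gn^{1-1/(\lfloor k/2\rfloor+2)}$.
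\end{theorem}

Finally, we drop the restriction on the order altogether.

\begin{theorem}\label{th:core}
For every fixed $k\ge3$, the property of having a subgraph of minimum degree at least $k$ has threshold $n^{1-1/\kappa_k}$, where
\[
\kappa_k=\begin{cases}(k+3)/2&\text{if $k$ is odd,}\\ k/2+2-2/k&\text{if $k$ is even.}\end{cases}
\]
\end{theorem}

We have $\kappa_k<k$ for all $k\ge4$, so Theorem~\ref{th:choice} cannot be deduced from a bound on the degeneracy. The following table compares the first few thresholds.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{||l||c|c|c|c|c|l||}
\hline
Property&$k=3$&$k=4$&$k=5$&$k=6$&$k=7$&\\
\hline\hline
contains $K_{k+1}$&$n^{2/3}$&$n^{3/4}$&$n^{4/5}$&$n^{5/6}$&$n^{6/7}$&\cite{BHKPSS}\\
\hline
$\chi>k$, or $\ch>k$&$n^{2/3}$&$n^{3/4}$&$n^{4/5}$&$n^{5/6}$&$n^{6/7}$&Corollary~\ref{cor:choice}\\
\hline
degeneracy $\ge k$&$n^{2/3}$&$n^{5/7}$&$n^{3/4}$&$n^{11/14}$&$n^{4/5}$&Theorem~\ref{th:core}\\
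\hline
\end{tabular}
\end{center}

\subsection{Organization}

Section~\ref{sec:prelim} contains notation and probabilistic estimates. Theorems~\ref{th:choice} and~\ref{th:growing} are proved in Section~\ref{sec:color}, and Theorems~\ref{th:small}, \ref{th:log} and~\ref{th:core} in Section~\ref{sec:degen}. These two sections are independent of each other. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are natural, $x_+=\max\{x,0\}$, and $p=t/n$ throughout. We direct each edge away from the offered vertex and call it an \emph{arc}; the arc $xy$ has tail $x$ and head $y$. Thus the out-degree $d^+(v)$ is the number of offers of $v$. The round in which an arc $e$ is created is $\rd(e)$.

A directed path is \emph{increasing} if $\rd$ increases along it. Let $R_s(v)$ be the set of vertices that can be reached from $v$ by an increasing path in $G_s$, including $v$ itself, and let $R(v)=R_t(v)$.

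\subsection{Probabilistic tools}

The first lemma is a union bound over sets of $j$ rounds.

\begin{lemma}\label{lem:tail}
Suppose that in each of $t$ rounds an event occurs with probability at most $x/n$, conditionally on the past. Then it occurs at least $j$ times with probability at most $(xp)^j/j!\le(e xp/j)^j$.
\end{lemma}

\begin{lemma}\label{lem:bins}
Let $1\le\rho\le z\le n$, where $n\ge2$, and let $\Pi\subseteq[n]$. The probability that every vertex of $\Pi$ is offered fewer than $\rho$ times in $z$ given rounds is at most $\exp\big(-\frac14|\Pi|(\frac z{\rho n})^\rho\big)$.
\end{lemma}

\begin{proof}
A given vertex is offered exactly $\rho$ times with probability at least $\binom z\rho n^{-\rho}(1-1/n)^n\ge\frac14(\frac z{\rho n})^\rho$. The numbers of offers of the vertices are negatively associated~\cite{DR}. Hence the probability that all of those in $\Pi$ are less than $\rho$ is at most the product of the individual probabilities.
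\end{proof}

\subsection{Increasing paths}

The set $R_s(v)$ has at most one more vertex than $R_{s-1}(v)$, and it can grow only if the vertex offered in round $s$ lies in $R_{s-1}(v)$. This gives bounds which hold for every strategy.

\begin{lemma}\label{lem:reach}
For every vertex $v$ the following hold.
\begin{enumerate}
\item[(a)] $\Pr(|R(v)|>q)\le p^q$ for every integer $q\ge1$.
\item[(b)] $\Pr(|R(v)|\ge9e^p\log n)\le n^{-2}$ if $n\ge3$.
\item[(c)] For all integers $0\le i<b$,
\[
\Pr\big(d^+(v)=i\text{ and }|R(v)|>b\big)\le e^b\,\frac{p^i}{i!}\,\min\{1,p\}^{b-i}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Any $q$ given rounds are the first $q$ rounds in which the set grows with probability at most $\prod_{i=1}^q(i/n)$. Now use $\binom tq q!/n^q\le p^q$.

(b) Let $j=\lceil2\log n\rceil$ and $f(x)=x(x+1)\cdots(x+j-1)$. Since $f(x+1)-f(x)=jf(x)/x$, each round multiplies $\E f(|R_s(v)|)$ by at most $1+j/n$. So $\E|R(v)|^j\le j!\,e^{jp}$, and Markov's inequality gives $\Pr(|R(v)|\ge e\cdot je^p)\le e^{-j}$.

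(c) For $p\ge1$ this follows from Lemma~\ref{lem:tail}. Let $p<1$. On the event in question, $v$ is offered in $i$ rounds, and the set grows in at least $b-i$ other rounds. Before each of the first $b-i$ of the latter, it has at most $b$ vertices. A union bound over the two sets of rounds gives
\[
\frac{t^b}{i!\,(b-i)!}\Big(\frac1n\Big)^i\Big(\frac bn\Big)^{b-i}=\frac{p^b}{i!}\cdot\frac{b^{b-i}}{(b-i)!}\le e^b\,\frac{p^b}{i!}.\qedhere
\]
\end{proof}

\section{Coloring games}\label{sec:color}

\subsection{The choice number}

Theorem~\ref{th:choice} rests on a deterministic lemma. Its proof follows the kernel method of Bondy, Boppana and Siegel (see~\cite{AT,Galvin}). Builder's digraph need not have a kernel, but it always has an independent set which every vertex can reach by an increasing path, and this is enough.

\begin{lemma}\label{lem:kernel}
If every vertex $v$ has a list $L(v)$ of at least $|R(v)|$ colors, then $G_t$ has a proper coloring from these lists.
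\end{lemma}

\begin{proof}
We treat the colors one after another. For a color $c$, let $U$ be the set of vertices which are still uncolored and have $c$ in their list. Start with $I=U$ and scan the non-loop arcs in order of creation. Whenever both ends of the scanned arc are currently in $I$, delete its tail from $I$. At the end $I$ is independent, and we give its vertices the color $c$.

Let $v\in U\setminus I$. It was deleted because of an arc $vy_1$ whose head was in $I$ at that time. If $y_1$ was deleted as well, then this was because of a later arc $y_1y_2$, and so on. We obtain an increasing path from $v$ to a vertex which receives the color $c$.

Consequently, if $v$ is never colored, then every color of $L(v)$ appears on $R(v)\setminus\{v\}$. This is impossible, as $|L(v)|\ge|R(v)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:choice}]
If $\ch(G_t)>q$, then $|R(v)|>q$ for some $v$, by Lemma~\ref{lem:kernel}. By Lemma~\ref{lem:reach}(a) this has probability at most $np^q$.
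\end{proof}

\subsection{A nearly linear number of rounds}

In the proof above, $v$ may lose a color to an out-neighbor which later loses that color too. When $t$ is close to $n$ this happens too often. We make it rare by letting each vertex choose a random color once all but a few of its arcs have been scanned. Random tentative colors which are withdrawn after a conflict are a standard device; see~\cite{MR}.

\begin{proof}[Proof of Theorem~\ref{th:growing}]
Fix $0<\delta<1/10$. It suffices to show that w.h.p.\ $\chi(G_t)\le(1+8\delta)\ell$. Constants may depend on $\delta$, and $n$ is assumed to be large. Put
\[
\beta=\frac{n\log n}t,\qquad\lambda=\log\beta,\qquad b=\lceil(1+\delta)\ell\rceil .
\]
Then $\lambda\to\infty$, $\ell\to\infty$, $\log n=\lambda\ell$ and $p=\lambda\ell/\beta$.

If $\lambda>(\log\log n)^2$, then $\log(1/p)=(1-o(1))\lambda$. So $np^b=o(1)$, and we are done by Theorem~\ref{th:choice}. Assume from now on that $\lambda\le(\log\log n)^2$. Every fixed power of $\lambda$ is then both $o(\ell)$ and $\beta^{o(1)}$. Put
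\[
a=\lceil\ell/\lambda^3\rceil,\qquad K=\lceil\lambda^2\rceil,\qquad Q=\lceil(1+5\delta)\ell/K\rceil .
\]

For a vertex $v$, let $A(v)$ be the set of arcs $yz$ which are created after some arc $vy$. Say that $v$ \emph{starts watching} $w$ in the first round $s$ such that $G_s$ has an arc from $R_s(v)$ to $w$. Let $X(v)$ be the set of vertices which are offered at least $a$ times after $v$ starts watching them.

\begin{claim}\label{cl:typical}
W.h.p.\ every vertex $v$ satisfies $d^+(v)<b$, $|A(v)|\le9\lambda\ell(1+p)$ and $|X(v)|\le3\lambda^3$.
\end{claim}

\begin{proof}
We apply Lemma~\ref{lem:tail} three times, and take a union bound over $v$. First,
\[
\Pr(d^+(v)\ge b)\le(e\lambda/\beta)^b=e^{-(1-o(1))\lambda b}=o(1/n).
\]
Second, while $d^+(v)<b$, each round adds an arc to $A(v)$ with probability at most $b/n$. The probability that $\lceil e^2bp+2\log n\rceil$ arcs are added in this way is at most $n^{-2}$.

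Third, by the first bound and Lemma~\ref{lem:reach}(b), w.h.p.\ no vertex watches more than $N=\lceil9be^p\log n\rceil$ vertices. Note that $p/a\le\lambda^4/\beta$, and so $\log N=O(p+\log\log n)=o(a)$. Number the vertices in the order in which $v$ starts watching them, breaking ties by label. Fix $x=\lceil3\lambda^3\rceil$ numbers in $[N]$. In any round, a vertex which already bears one of these numbers is offered with probability at most $x/n$. Hence the probability that $x$ of the first $N$ watched vertices belong to $X(v)$ is at most
\[
N^x(ep/a)^{ax}\le e^{-(1-o(1))\lambda ax}\le n^{-2}.\qedhere
\]
\end{proof}

Call $G_t$ \emph{typical} if it satisfies Claim~\ref{cl:typical}. We color a typical $G_t$ by a random procedure, which is run after the game has ended and ignores loops.

If $d^+(v)>a$, let $\theta_v$ be the round of that offer of $v$ which is followed by exactly $a$ further offers of $v$. Otherwise let $\theta_v=0$. For an arc $e=xy$ put $T(e)=\max\{\rd(e),\theta_y\}$. Call $e$ \emph{delayed} if $T(e)>\rd(e)$. Call it \emph{early} if $T(e)<\theta_x$, and \emph{late} otherwise. At most $a+1$ arcs leave $x$ in round $\theta_x$ or later, and every other late arc leaving $x$ has its head in $X(x)$. Therefore
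\begin{equation}\label{eq:late}
\text{the late arcs leaving any vertex have at most $2a$ distinct heads.}
\end{equation}

\medskip
\noindent\textbf{The coloring procedure.} There are $K$ stages, each with its own palette of $Q$ colors. Only uncolored vertices take part in a stage. For $s=0,1,\dots,t$ we do the following.
\begin{enumerate}
\item[(1)] Each uncolored vertex $v$ with $\theta_v=s$ \emph{moves}. A color of the current palette is \emph{blocked} for $v$ if the head of an early arc leaving $v$ holds it at this moment. If at least $\delta Q$ colors are not blocked, then $v$ picks one of them uniformly at random and holds it. Otherwise $v$ skips this stage.
\item[(2)] The late arcs $e$ with $T(e)=s$ are inspected one by one. If the two ends of the inspected arc hold the same color, then its tail \emph{drops} this color.
\end{enumerate}
A vertex which holds a color at the end of the stage receives it permanently.

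\medskip
The resulting partial coloring is proper. Indeed, the tail of an early arc moves after its head and avoids the color held there, and a late arc is inspected after both of its ends have moved.

Call a pair (stage, edge) a \emph{collision} if the two ends of the edge pick the same color in that stage. Let $F$ be a fixed set of pairs (stage, edge) whose edges form a forest in each stage. Then
\begin{equation}\label{eq:forest}
\Pr(\text{all pairs in $F$ are collisions}\mid G_t)\le(\delta Q)^{-|F|}.
\end{equation}
This is because in each tree every vertex, other than the first to move, must pick a color which is already determined. Here and below, conditioning on $G_t$ includes the directions and rounds of its arcs.

\begin{claim}\label{cl:blocked}
W.h.p., over both the game and the procedure, at most $(1+2\delta)\ell$ colors in total are blocked for each vertex.
\end{claim}

\begin{proof}
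Let $c$ be blocked for $v$, and let $vy_1$ be an early arc whose head holds $c$ when $v$ moves. If $y_j$ later drops $c$, let $e_j=y_jy_{j+1}$ be the arc responsible. This defines a path $vy_1\dots y_h$ such that $y_h$ receives $c$ permanently, and
\[
\rd(vy_1)<\theta_v\le T(e_1)\le\dots\le T(e_{h-1}).
\]
We say that $c$ has \emph{type I} if some $e_j$ is delayed, \emph{type II} if $h=1$, and \emph{type III} otherwise.

Suppose that $e_j$ is the first delayed arc among $e_1,\dots,e_{h-1}$, and let $w=y_{j+1}$. The path $vy_1\dots y_j$ is increasing, and both this path and $e_j$ exist by round $T(e_j)=\theta_w$. So $w\in X(v)$. Since $w$ picked $c$, and a vertex picks at most $K$ colors, at most $3\lambda^3K=o(\ell)$ colors have type~I.

It remains to show that w.h.p.\ fewer than $b$ colors have type II or III, for every $v$. Suppose that at least $b$ do, and let $i=d^+(v)<b$. The paths of these colors are increasing and have distinct last vertices, so $|R(v)|>b$. At most $i$ colors have type II, so at least $b-i$ have type III.

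For a color of type III, the arc $e_1$ lies in $A(v)$ and gives a collision. Different colors of the same stage give vertex-disjoint arcs. By~\eqref{eq:forest}, given a typical $G_t$, the probability that at least $j$ colors have type III is at most
\[
\binom{K|A(v)|}j(\delta Q)^{-j}\le\frac{\big(C\lambda^5(1+p)\big)^j}{j!}
\]
for a constant $C$. We combine this with Lemma~\ref{lem:reach}(c), using $(1+p)\min\{1,p\}\le2p$. The probability that $G_t$ is typical and at least $b$ colors have type II or III for $v$ is at most
\[
\sum_{i<b}e^b\,\frac{p^i}{i!}\cdot\frac{(2C\lambda^5p)^{b-i}}{(b-i)!}
\le\frac{\big(e(1+2C\lambda^5)p\big)^b}{b!}
\le\Big(\frac{O(\lambda^6)}\beta\Big)^b=o(1/n).\qedhere
\]
\end{proof}

Suppose that the conclusion of Claim~\ref{cl:blocked} holds. A vertex skips a stage only if more than $(1-\delta)Q$ colors of that stage are blocked for it. So it skips at most
\[
\frac{(1+2\delta)\ell}{(1-\delta)Q}\le\frac{1+2\delta}{(1-\delta)(1+5\delta)}\,K\le(1-\delta)K
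\]
stages. Hence a vertex which remains uncolored drops a color at least $\delta K$ times.

In one stage, the arcs responsible for drops form a forest. Indeed, each vertex is the tail of at most one of them, and the head of such an arc drops its color after the tail, if at all. Let $m=\lceil\delta\ell\rceil$ and $f=\lceil\delta Km\rceil$, so that $f\ge\delta^2\lambda\log n$. By~\eqref{eq:late} and~\eqref{eq:forest}, given a typical $G_t$, the probability that $m$ specified vertices make at least $f$ drops in total is at most
\[
\binom{2aKm}f(\delta Q)^{-f}\le\Big(\frac{2ea}{\delta^2Q}\Big)^f\le e^{-f},
\]
where we used $a/Q=O(1/\lambda)$. There are at most $n2^b$ ways to choose a vertex and $m$ of its out-neighbors, and $n2^be^{-f}=o(1)$. So w.h.p.\ every vertex has fewer than $m$ uncolored out-neighbors. The uncolored vertices then span a $(2m-2)$-degenerate graph, which we color with $2m$ new colors. In total we use $KQ+2m\le(1+8\delta)\ell$ colors.
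\end{proof}

\section{Degeneracy games}\label{sec:degen}

In the lower bounds of this section only $t<n-1$ is of interest. We may then assume that Builder never claims a loop or a repeated edge. Indeed, he can simulate any strategy, and claim an arbitrary new edge at the offered vertex whenever that strategy asks for a loop or for an edge which is already present.

For a set $W$ and a vertex $v$, let $d_W(v)$ be $d^+(v)$ plus the number of arcs from $W$ to $v$. If $v\in W$, then $d_W(v)$ is at least the degree of $v$ in the subgraph induced on $W$.

\subsection{Graphs of sublogarithmic order}

We begin with a quantitative form of the strategy in~\cite[Theorem~1.10]{BHKPSS}.

\begin{lemma}\label{lem:extend}
For every $\rho\ge1$ there is $c>0$ with the following property. Suppose that Builder wants to extend a subgraph of his graph by $a$ new vertices, in a given order, each with at most $\rho$ prescribed neighbors among the old vertices and the earlier new ones. Let $\Pi$ be a set of at least $2a$ vertices outside this subgraph, and let $2a\rho\le z\le n$. Then he can place the new vertices in $\Pi$ within $z$ rounds, using only offers of vertices of $\Pi$, with probability at least
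\[
1-2\exp\Big(-c|\Pi|\Big(\frac z{an}\Big)^\rho\Big).
\]
\end{lemma}

\begin{proof}
Take $2a$ consecutive windows of $\lfloor z/(2a)\rfloor\ge\max\{\rho,z/(4a)\}$ rounds each. In each window Builder tries to add the next vertex. When an unused vertex of $\Pi$ is offered for the $j$th time in the window, he joins it to the $j$th prescribed neighbor, if there is one. At least $|\Pi|/2$ vertices are unused. By Lemma~\ref{lem:bins}, each attempt fails with conditional probability at most $\varepsilon=\exp(-c|\Pi|(z/(an))^\rho)$. By Markov's inequality, more than $a$ attempts fail with probability at most $2\varepsilon$.
\end{proof}

The next proof adapts the vertex weights of~\cite{BMPR}, and Claim~\ref{cl:level} is essentially their lemma on these weights. We put the weights on Builder's graph rather than on $H$. This avoids a union bound over graphs, orientations and orderings of the edges.

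\begin{proof}[Proof of Theorem~\ref{th:small}]
Give each vertex a \emph{level}, initially $0$. When a vertex $x$ of level $j$ is offered, add the new arc. Then raise to $j+1$ the level of every vertex of level at most $j$ which can be reached from $x$ by a directed path with fewer than $m$ arcs. This includes $x$, so the level of a vertex is at least its out-degree.

\begin{claim}\label{cl:level}
If at some moment $|S|\le m$ and $d_S(v)\ge j$ for all $v\in S$, then every vertex of $S$ has level at least $j$.
\end{claim}

\begin{proof}
We use induction on $j$, and for fixed $j$ on $|S|$. Let $j\ge1$ and $S\ne\emptyset$, and let $xy$ be the most recent arc with its tail in $S$. Just before it was added, we had $d_S(v)\ge j-1$ for all $v\in S$, so $x$ had level at least $j-1$. Hence all vertices reachable from $x$ inside $S$ now have level at least $j$. These vertices send no arc to the set $S'$ of the other vertices of $S$. Thus $d_{S'}(v)=d_S(v)\ge j$ for $v\in S'$, and the induction hypothesis applies to $S'$.
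\end{proof}

Stop the process as soon as some vertex reaches level $k$, or after round $t$. Let $N_j$ be the number of vertices of level at least $j$ at that time. All out-degrees are at most $k$, so at most $k^m$ levels change in one round. A vertex can be raised to level $j$ or more only if the offered vertex has level at least $j-1$. Hence $\E N_j\le k^mp\,\E N_{j-1}$, and so $\E N_k\le k^{km}np^k$. By Claim~\ref{cl:level} this proves the first assertion.

Now let $H$ have degeneracy $d$ and $m=o(\log n)$ vertices. The first assertion gives w.h.p.\ $\tau(\cp_H,n)\ge d^{-m}n^{(d-1)/d}/g$. Lemma~\ref{lem:extend} with $\Pi=[n]$ gives w.h.p.\ $\tau(\cp_H,n)\le gmn^{(d-1)/d}$. Take $g=\log n$.
\end{proof}

\subsection{Lower bounds for graphs of any order}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:core}]
Let $t=\lfloor n^{1-1/\kappa_k}/g\rfloor$, where we may assume that $g\le\log n$. Let $r=\lfloor k/2\rfloor$. Call a set $S$ a \emph{near-core} of $G_s$ if all degrees in $G_s[S]$ are at least $k$, except for at most two which equal $k-1$. Let $U_s$ be the union of all near-cores. If the first subgraph of minimum degree at least $k$ appears in round $s+1$, then the vertex offered in that round lies in $U_s$. So the probability that $G_t$ has such a subgraph is at most
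\begin{equation}\label{eq:hit}
p\cdot\max_{s<t}\E|U_s| .
\end{equation}
From now on we work in $G_s$ for a fixed $s<t$. Let $X=\sum_v(d^+(v)-r)_+$. Since $(x-r)_+\le\binom x{r+1}$, we have $\E X\le np^{r+1}$.

\medskip
\noindent\textbf{The case $k=2r+1$.} Form $U_s$ by adding near-cores one at a time. Suppose that a near-core brings $j\ge1$ new vertices. If $j\ge3$, it brings at least $(kj-2)/2$ new edges. It brings at least $2r$ new edges if $j=1$, and at least $4r-1$ if $j=2$. In all cases this is at least $(r+1/6)j$. On the other hand, $U_s$ spans at most $r|U_s|+X$ edges. Therefore $|U_s|\le6X$, and~\eqref{eq:hit} is at most $6np^{r+2}=o(1)$.

\medskip
\noindent\textbf{The case $k=2r\ge4$.} Let $d^+(v)\ge r$, and let $vy$ be one of the first $r$ arcs leaving $v$. When it is created, mark $y$ and the first $r$ out-neighbors that $y$ has at that time (all of them if there are fewer). Call $vy$ \emph{bad} if one of these vertices is offered afterwards.

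The $i$th arc leaving $v$ is created with probability at most $p^i$. Its marked vertices are then determined and differ from $v$. For it to be bad, we need $r-i$ further offers of $v$ and an offer of a marked vertex. So the number $Y$ of bad arcs satisfies $\E Y\le r(r+1)np^{r+1}$. Put $Z=X+Y$.

Call $v$ \emph{thin} if $d^+(v)<r$, \emph{regular} if $d^+(v)=r$ and no bad arc leaves $v$, and \emph{irregular} otherwise. There are at most $Z$ irregular vertices. Let $\last(v)$ be the last round in which $v$ is offered, or $0$ if there is none. For every arc $vy$ with $v$ regular,
\begin{equation}\label{eq:last}
\last(y)<\rd(vy)\le\last(v).
\end{equation}
If moreover $y$ is thin and $yw$ is an arc, then $yw$ is older than $vy$. So $w$ is marked, and $\last(w)<\last(v)$. It follows that
\begin{equation}\label{eq:acyclic}
\text{every directed cycle contains an irregular vertex or two thin vertices.}
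\end{equation}

For a set $W$, let $\leak(W)$ be the number of arcs leaving $W$, and let $\thin(W)$ be the number of thin vertices in $W$. Put
\[
\df(W)=\sum_{v\in W}(2r-d_W(v))_+,\qquad\sur(W)=\sum_{v\in W}(d_W(v)-2r)_+ .
\]
Since $\sum_{v\in W}d_W(v)=2\sum_{v\in W}d^+(v)-\leak(W)$, we have
\begin{equation}\label{eq:balance}
\leak(W)+\sur(W)+2\thin(W)\le2X+\df(W).
\end{equation}

\begin{claim}\label{cl:container}
There is a set $W\supseteq U_s$ with $\df(W)=O(Z)$.
\end{claim}

\begin{proof}
Start with the set $W$ of irregular vertices, so that $\df(W)\le rZ$. When $W$ is enlarged, the contribution of its old vertices to $\df(W)$ does not increase.

As long as some near-core has two thin vertices outside $W$, add it to $W$. Each such step raises $\df(W)$ by at most $2$ and $\thin(W)$ by at least $2$. After $j$ steps, \eqref{eq:balance} gives $4j\le2X+rZ+2j$. So we stop after $O(Z)$ steps, with $\df(W)=O(Z)$.

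Call $W$ \emph{closed} if no vertex $v\notin W$ has $d_W(v)\ge2r$. By adding such vertices one at a time, we can close $W$ without increasing $\df(W)$. To \emph{expand} $W$ is to add the heads of all arcs leaving it. This raises $\df(W)$ by at most $2r\leak(W)$. We now close, expand, close, expand and close. By~\eqref{eq:balance}, $\df(W)=O(Z)$ at the end.

Let $S$ be a near-core, let $W$ be one of the three closed sets, and suppose that $S\not\subseteq W$. The set $S\setminus W$ contains no irregular vertex and at most one thin vertex. By~\eqref{eq:acyclic}, some $u\in S\setminus W$ receives no arc from $S\setminus W$. The degree of $u$ in $G_s[S]$ is therefore at most $d_W(u)$, which is less than $2r$. So both numbers equal $2r-1$. As $d^+(u)\le r$, the vertex $u$ receives at least $r-1\ge1$ arcs from $W$, and an expansion adds it to $W$. If $S$ were not contained in the third closed set, we would thus find three distinct vertices of degree $2r-1$ in $G_s[S]$, which is impossible.
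\end{proof}

Fix such a set $W$. By~\eqref{eq:balance}, each of $\leak(W)$, $\sur(W)$ and $\thin(W)$ is $O(Z)$. Call a regular vertex $v\in W$ \emph{open at time $i$} if it is offered both in some round up to $i$ and in some later round.

\begin{claim}\label{cl:open}
At any time $i$, only $O(Z)$ vertices are open.
\end{claim}

\begin{proof}
Let $W'=\{v\in W:\last(v)\le i\}$. The number of arcs from $W$ to $W'$ is
\[
\sum_{v\in W'}\big(d_W(v)-d^+(v)\big)\le r|W'|+\sur(W)+r\thin(W)=r|W'|+O(Z).
\]
All but $O(Z)$ vertices of $W'$ are regular. By~\eqref{eq:last}, their arcs either end in $W'$ or leave $W$. So $W'$ spans at least $r|W'|-O(Z)$ arcs, and only $O(Z)$ arcs go from $W\setminus W'$ to $W'$. An open vertex lies in $W\setminus W'$, and by~\eqref{eq:last} its first arc ends in $W'$ or leaves $W$.
\end{proof}

Let $z=\lceil np^{1+1/r}\rceil$, and note that $np^{1+1/r}\to\infty$. By Claim~\ref{cl:open}, $O(Zt/z)$ vertices are open at some multiple of $z$. Every other regular vertex of $W$ receives its $r$ offers within $z$ consecutive rounds. The expected number of vertices of $[n]$ with $r$ such offers is at most $t(z/n)^{r-1}$. Hence
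\[
\E|U_s|\le t(z/n)^{r-1}+O\big((1+t/z)\,\E Z\big)=O\big(np^{r+1-1/r}\big).
\]
So~\eqref{eq:hit} is $O(np^{r+2-1/r})=O(np^{\kappa_k})=o(1)$.
\end{proof}

\subsection{A fast strategy}

Builder will construct a large tree-like graph in which only a bounded number of vertices, all at the root, have degree less than $k$. He then repairs these degrees using offers at the leaves, which are numerous enough to be hit.

\begin{proof}[Proof of Theorem~\ref{th:log} and of the upper bound in Theorem~\ref{th:core}]
Let $r=\lfloor k/2\rfloor$, $\rho=r+1$, $\sigma=k-\rho$ and $h=\rho\sigma$. Note that $1\le\sigma<\rho$.

\medskip
\noindent\textbf{Funnels.} Let $V_0$ be a set of at least $\rho$ vertices. A \emph{funnel over $V_0$} consists of new layers $V_1,V_2,\dots$, where $|V_1|=\lceil k|V_0|/\rho\rceil$ and
\[
|V_{i+1}|=\max\{\rho,\lceil\sigma|V_i|/\rho\rceil\}\qquad\text{for $i\ge1$, as long as $|V_i|>\rho$.}
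\]
From $V_1$ onwards the sizes strictly decrease, so there is a last layer, of size $\rho$. We call it the \emph{mouth}. Join the vertices of $V_{i+1}$, one after another, to the next $\rho$ vertices of $V_i$ in a cyclic order. Then every vertex of $V_0$ has at least $k$ neighbors in $V_1$, and every vertex of a middle layer has degree at least $\rho+\sigma=k$. The vertices of the mouth have degree $\rho$. A set of $h$ further vertices \emph{feeds} the mouth if its $j$th vertex is joined to vertex number $\lceil j/\sigma\rceil$ of the mouth, for each $j$. This raises the degrees in the mouth to $k$.

\medskip
\noindent\textbf{Bases.} We treat two cases together. In both, $p_0=n^{-1/\kappa}$.
\begin{enumerate}
\item[(A)] Here $k\ge3$ is arbitrary and $\kappa=r+2$. A \emph{base} consists of $\rho$ vertices and no edges. All of them are its \emph{ends}, and the first is its only \emph{target}. Put $w=1$.
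\item[(B)] Here $k=2r\ge4$ and $\kappa=r+2-1/r$. A \emph{base} is the $r$th power of a path on $w=\lfloor p_0^{-1/r}\rfloor$ vertices. Its first $r$ and last $r$ vertices are its \emph{ends}, and all of its vertices are \emph{targets}. The vertices which are not ends have degree $k$.
\end{enumerate}
Let $t=\lfloor gnp_0\rfloor$, where we may assume that $g\le\log n$. Define the integer $D$ by $np_0^\rho/2<2^D\le np_0^\rho$. In both cases
\begin{equation}\label{eq:D}
n2^{-D}\ge p_0^{-\rho}\qquad\text{and}\qquad2^Dwp_0\ge1/4 .
\end{equation}

\medskip
\noindent\textbf{The plan.} Take $h$ complete binary trees of depth $D$, and a \emph{root} whose children are their top nodes. Leaves have height $0$ and the root has height $D+1$. To each node we assign a graph.
\begin{itemize}
\item A leaf has its own base, and its graph is a funnel over the ends of this base.
\item The graph of an inner node of a binary tree consists of $h$ vertices, which feed the mouths of both children, and a funnel over these vertices.
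\item The graph of the root consists of $h$ sets of $h$ vertices, each feeding the mouth of one child, and a funnel over their union.
\end{itemize}
The graph of each node has $O(1)$ vertices. If it is built layer by layer after the graphs below it, then each new vertex has at most $\rho$ earlier neighbors.

\medskip
\noindent\textbf{Phase I.} Let $\gamma>0$ be a small constant. Give each base a pool of $\lfloor\gamma n2^{-D}\rfloor$ vertices, and each node of height $i$ a pool of $\lfloor\gamma n2^{i/2-D}\rfloor$ vertices. These numbers add up to $O(\gamma n)$, so the pools can be chosen disjoint.

Builder first builds all bases simultaneously in $\lfloor\gamma t\rfloor$ rounds. Then, for $i=0,\dots,D+1$, he builds the graphs of all nodes of height $i$ simultaneously in $\lfloor\gamma t2^{-i/(4\rho)}\rfloor$ rounds. Each graph is built in its own pool by Lemma~\ref{lem:extend}. Edges to a failed child are omitted, and a leaf fails if its base does. For small $\gamma$ the phase lasts at most $t/2$ rounds.

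The size conditions of Lemma~\ref{lem:extend} hold for large $n$, because $t\ge n^{2/3}$, $w\le n^{1/7}$, $w=o(p_0^{-\rho})$ and $2^{i/(4\rho)}=O(n^{1/8})$. In case (A) a base cannot fail. In case (B) we apply the lemma with $r$ in place of $\rho$. By~\eqref{eq:D}, a base fails with probability at most
\[
2\exp\big(-\Omega(p_0^{-\rho}(gp_0/w)^r)\big)\le2\exp(-\Omega(g)).
\]
The attempt to build a node of height $i$ fails with probability at most
\[
2\exp\big(-\Omega(p_0^{-\rho}2^{i/2}\cdot(gp_0)^\rho2^{-i/4})\big)\le2\exp\big(-\Omega(g2^{i/4})\big).
\]
Call a leaf \emph{alive} if it and all of its ancestors succeed. Summing over $i$, each leaf is alive with probability $1-o(1)$. By Markov's inequality, w.h.p.\ at least half of the leaves of each of the $h$ trees are alive.

\medskip
\noindent\textbf{Phase II.} By~\eqref{eq:D}, the alive leaves of each tree have at least $1/(8p_0)$ targets. So w.h.p., for each $j\le h$, a target of an alive leaf of the $j$th tree is offered in the remaining rounds. Builder joins the first such target to vertex number $\lceil j/\sigma\rceil$ of the mouth of the root. These $h$ targets feed that mouth.

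\medskip
Consider the $h$ bases containing these targets, the graphs of the nodes on the paths from their leaves to the root, the feeding edges along these paths, and the $h$ edges of Phase II. In this subgraph every mouth is fed, so its minimum degree is at least $k$. In case (A) it has $O(D)=O(\log n)$ vertices, and its isomorphism type depends only on $k$ and $n$. This proves Theorem~\ref{th:log}, and the upper bound in Theorem~\ref{th:core} for odd $k$. Case (B) gives the upper bound for even $k$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

\noindent\textbf{The range $t=\Theta(n\log n)$.} Corollary~\ref{cor:choice} and Theorem~\ref{th:growing} show that, for $t=o(n\log n)$, building a clique is essentially the best way to raise the chromatic number. The same holds for $t\gg n\log n$, by~\cite{GKP}. We have not settled the range in between. Our proof needs $p=o(\ell)$, whereas there a typical vertex receives a constant fraction of the maximum number of offers.

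\begin{question}
Let $t=cn\log n$ for a constant $c>0$. Is the largest chromatic number that Builder can reach asymptotic to the order of the largest clique that he can build?
\end{question}

\medskip
\noindent\textbf{Choice number.} Theorem~\ref{th:choice} yields $\ch(G_t)\le(1+o(1))\ell$ when $\ell\to\infty$ and $\log(n/t)\gg\log\log n$. For larger $t$, our procedure uses a partition of the palette which is common to all vertices, and so it does not apply to lists.

\begin{question}
Does Theorem~\ref{th:growing} hold for the choice number?
\end{question}

\medskip
\noindent\textbf{Prescribed graphs.} By Theorem~\ref{th:core}, every graph $H$ of degeneracy $k\ge3$, of any order, satisfies w.h.p.\ $\tau(\cp_H,n)\ge n^{1-1/\kappa_k}/g$. For odd $k$, Theorem~\ref{th:log} shows that a graph chosen before the game can attain this bound. For even $k$, the graph produced by our strategy depends on where the offers of Phase II land.

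\begin{question}
For even $k\ge4$, is there a sequence of graphs $H_n$ of degeneracy $k$ whose threshold is $n^{1-1/\kappa_k}$?
\end{question}

\end{document}
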